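\documentclass[12pt,reqno,fleqn]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\allowdisplaybreaks

\begin{document}

\title{Toda and bigraded Toda hierarchies with generic matrix symmetry}
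\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the Lie algebra of all additional symmetries of the $(N,\bar N)$ bigraded Toda hierarchy that are polynomial in the Lax operator and the two Orlov-Schulman operators. We first construct a dense class of initial data for which all such polynomials are given by finite sums. On this class the symmetries are indexed faithfully by the algebra of generic $d\times d$ matrices over $\CC[\la]$, where $d=N+\bar N$, and the action extends to the trace algebra. The Block algebra is the part generated by $\la$ and the first matrix. At a generic point of our construction the new flows span a module of rank $d^2$, while the Block flows span one of rank at most $d$.
\end{abstract}

\maketitle

\section{Introduction}

The Toda hierarchy \cite{UT} and the bigraded Toda hierarchy \cite{C} are reductions of the two dimensional Toda hierarchy. Their Lax operator $L$ has $N$ diagonals above the main one and $\bar N$ below it, and $N=\bar N=1$ gives the original Toda lattice. Before reduction, the additional symmetries of Orlov and Schulman \cite{OS} form two $W$-algebras, built from two operators $M$ and $\bar M$ \cite{ASvM}. After reduction a Virasoro algebra is known to remain \cite{DZ,BW}, and the same holds for the modified hierarchy \cite{Y}.

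Since $M-\bar M$ commutes with $L$, Li, He and Su \cite{LHS} proposed the flows generated by $(M-\bar M)^mL^l$ and derived Block type relations for them. Li \cite{Li} stated this symmetry for the one dimensional Toda lattice. Bakalov and Wheeless \cite{BW} pointed out that $(M-\bar M)^2$ is in general not defined, and kept only the flows that are at most linear in $M-\bar M$. In another direction, Adler and van Moerbeke \cite{AvM} considered special initial conditions of the two dimensional hierarchy. They attached symmetries to noncommutative polynomials in the Lax and Orlov-Schulman operators, and obtained a Lie algebra homomorphism for a modified bracket. To our knowledge, the Lie algebra which such polynomials generate for the reduced hierarchies has not been determined.

In this paper, we will determine it. We construct a dense class of initial data for which every row of $M$ and $\bar M$ has finitely many nonzero entries, so that all products exist. The operators
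\[
K_0=M-\bar M,\qquad K_1=[M,\bar M],\qquad K_{j+1}=[K_j,\bar M]
\]
commute with $L$. We prove that the polynomials in $L,K_0,K_1,\dots$ give all the polynomial additional symmetries, and that the relations among them are exactly the polynomial identities of $d\times d$ matrices, with $d=N+\bar N$ (Theorem \ref{main}). The Block algebra uses $L$ and $K_0$ only. It is the same for all $N,\bar N$ and has about $q^2/2$ independent flows of weight at most $q$. The full algebra has $\exp((1+o(1))\pi d\sqrt{2q/3})$ of them (Corollary \ref{growth}). It also moves a generic solution of our family in infinitely many directions that the Block flows do not reach (Theorem \ref{pointwise}).

The flows are not defined on all solutions, and Proposition \ref{diverge} shows that some restriction is necessary. As usual in Sato theory, solutions are formal power series in the times. The logarithmic flows of the extended hierarchy are not considered.

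\section{Bigraded Toda hierarchy and Orlov-Schulman operators}

Fix $N,\bar N\ge1$ and put $d=N+\bar N$. Let $n\in\ZZ$, and let $\La$ be the shift $n\mapsto n+1$. An operator $Y=\sum_jy_j(n)\La^j$ is identified with the matrix $Y_{n,n+j}=y_j(n)$. Its parts with $j\ge0$ and $j<0$ are $Y_+$ and $Y_-$. We write $e_n$ for the $n$-th unit row vector, so that $e_nY$ is the $n$-th row of $Y$.

We use three associative algebras. In $\cD^-$ the powers of $\La$ are bounded above, and in $\cD^+$ they are bounded below. The algebra $\cF$ consists of the \emph{row-finite} matrices, which have finitely many nonzero entries in each row. An element of $\cF$ may have infinitely many diagonals on both sides, and its two projections again lie in $\cF$. In each of these algebras every entry of a product is a finite sum. Except in Proposition \ref{diverge}, every product of operators below is taken in one of them.

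For a commutative $\CC$-algebra $R$, let $\cP(R)$ be the set of points $(S,\bar S,t,\bar t)$ of the following kind. The times $t_i,\bar t_i\in R$, $i\ge1$, are almost all zero. The dressing operators
\[
S=1+\sum_{j\ge1}\omega_j(n)\La^{-j},\qquad \bar S=\sum_{j\ge0}\bar\omega_j(n)\La^j
\]
have coefficients in $R$, with each $\bar\omega_0(n)$ invertible, and satisfy the reduction condition
\begin{equation}\label{red}
S\La^NS^{-1}=\bar S\La^{-\bar N}\bar S^{-1}=:L=\La^N+\sum_{j=-\bar N}^{N-1}u_j(n)\La^j .
\end{equation}
In particular $u_{-\bar N}(n)$ is invertible.

A \emph{vector field} $\pa$ assigns to each $x\in\cP(R)$ a point $x+\epsilon\,\pa x\in\cP(R[\epsilon])$, where $\epsilon^2=0$, compatibly with homomorphisms of $R$. The derivative of a quantity built from $x$ is its coefficient of $\epsilon$. So all derivatives and commutators of flows below are purely algebraic.

\begin{definition}[\cite{UT,C}]
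Let $B_i=(S\La^iS^{-1})_+$ and $\bar B_i=(\bar S\La^{-i}\bar S^{-1})_-$. The bigraded Toda hierarchy consists of the commuting vector fields
\begin{equation}\label{sato}
\begin{aligned}
\pa_{t_i}S&=B_iS-S\La^i,&\qquad \pa_{t_i}\bar S&=B_i\bar S,\\
\pa_{\bar t_i}S&=\bar B_iS,& \pa_{\bar t_i}\bar S&=\bar B_i\bar S-\bar S\La^{-i},
\end{aligned}
\end{equation}
which act on the times as partial derivatives.
\end{definition}

The Orlov-Schulman operators are $M=S\Gamma S^{-1}$ and $\bar M=\bar S\bar\Gamma\bar S^{-1}$, where
\[
\Gamma=\frac1N\Big(n\La^{-N}+\sum_iit_i\La^{i-N}\Big),\qquad
\bar\Gamma=\frac1{\bar N}\Big(-n\La^{\bar N}+\sum_ii\bar t_i\La^{\bar N-i}\Big).
\]
The case $N=\bar N=1$, $\bar t=0$ is the setting of \cite[Section 5]{Li}, up to the normalization of the times. We have $[\La^i,\Gamma]=\pa_{t_i}\Gamma$ and $[\La^{-i},\bar\Gamma]=\pa_{\bar t_i}\bar\Gamma$. Dressing gives the standard relations
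\begin{gather}
[L,M]=[L,\bar M]=1,\label{ccr}\\
\pa L=[B,L],\qquad \pa M=[B,M],\qquad \pa\bar M=[B,\bar M],\label{lax}
\end{gather}
where $(\pa,B)$ is $(\pa_{t_i},B_i)$ or $(\pa_{\bar t_i},\bar B_i)$.

We put $K=M-\bar M$. The difficulty noticed in \cite{BW} occurs already for the constant solution, whichever dressing operators are chosen.

\begin{proposition}\label{diverge}
At any complex point with $N=\bar N=1$ and $L=\La+\La^{-1}$, at least one of any three consecutive diagonal entries of $K^2$ is a divergent series.
\end{proposition}

\begin{proof}
The operators $M_0=n\sum_{j\ge0}\La^{-2j-1}$ and $\bar M_0=-n\sum_{j\ge0}\La^{2j+1}$ satisfy \eqref{ccr}. Hence $M-M_0$ commutes with $L=S\La S^{-1}$. It is therefore a Laurent series in the inverse of $L$ in $\cD^-$, and has constant coefficients. The same holds for $\bar M-\bar M_0$. So $K_{n,n+j}=n+h_j$ for odd $j$, with constants $h_j$. The corresponding term of $(K^2)_{nn}$ is $(n+h_j)(n+j+h_{-j})$. Its second difference in $n$ equals $2$, so it cannot tend to zero with $|j|\to\infty$ for three consecutive $n$.
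\end{proof}

\begin{definition}
A point of $\cP(R)$ is called row-finite if $M,\bar M\in\cF$. These points form the set $\cP^f(R)$.
\end{definition}

The operators $B_i,\bar B_i$ have finitely many diagonals, so by \eqref{lax} the hierarchy is tangent to $\cP^f$. Thus along the power series solution through a row-finite point, every Taylor coefficient of $M$ and $\bar M$ is row-finite. A \emph{symmetry} is a vector field on $\cP^f$ which annihilates the times and commutes with \eqref{sato}.

\section{Row-finite solutions and polynomial matrices}

The aim of this section is to show that row-finite points are plentiful. We first pass to $d\times d$ matrices. This device is familiar from the theory of string equations, see for example Schwarz \cite{S}.

Let $L$ be as in \eqref{red}, and let $\Psi(n)\in R[\la]^d$ be row vectors with $L\Psi=\la\Psi$. Let $\Phi(n)$ be the matrix with rows $\Psi(n-\bar N),\dots,\Psi(n+N-1)$. Then $\Phi(n+1)=C_n\Phi(n)$, where
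\begin{equation}\label{transfer}
C_n=\sum_{i=0}^{d-2}E_{i,i+1}+\la E_{d-1,\bar N}-\sum_{i=0}^{d-1}u_{i-\bar N}(n)E_{d-1,i}.
\end{equation}
Here $E_{ij}$, $0\le i,j<d$, are the matrix units. Since $\det C_n=\pm u_{-\bar N}(n)$, for each $n_0$ there is a unique $\Psi$ with $\Phi(n_0)=1$. We call it the \emph{frame at $n_0$}. Two frames differ by a right factor in $GL_d(R[\la])$. Let $\cZ(L)$ be the centralizer of $L$ in $\cF$, and let a prime denote $d/d\la$.

\begin{lemma}\label{fold}
Fix a frame $\Psi$.

\textup{(a)} The rule $Y\Psi=\Psi\hat Y$ defines an isomorphism of algebras $\cZ(L)\to\Mat_d(R[\la])$, with $\hat L=\la$. An element of $\cZ(L)$ is zero if $d$ consecutive rows of it are zero.

\textup{(b)} At a row-finite point there are $A,\bar A\in\Mat_d(R[\la])$ with
\[
M\Psi=\Psi'+\Psi A,\qquad \bar M\Psi=\Psi'+\Psi\bar A.
\]
The map $\nabla Y=[Y,\bar M]$ is a derivation of $\cZ(L)$, we have $K\in\cZ(L)$, and
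\begin{equation}\label{nabla}
\hat K=A-\bar A,\qquad \widehat{\nabla Y}=\hat Y'+[\hat Y,\bar A].
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the $R[\la]$-module of finitely supported row vectors, with $\la$ acting as right multiplication by $L$. Then $\cF$ is the algebra of $R$-linear endomorphisms of $F$, acting on the right, and $\cZ(L)$ is the algebra of $R[\la]$-linear ones. The relations $e_nL=e_{n+N}+\sum_ju_j(n)e_{n+j}$ show that any $d$ consecutive $e_n$ generate $F$. The $R[\la]$-linear map $e_n\mapsto\Psi(n)$ sends $d$ such generators to the standard basis of $R[\la]^d$. So it is an isomorphism, which proves (a).

By \eqref{ccr}, $M\Psi-\Psi'$ solves the equation $L\psi=\la\psi$, so it has the form $\Psi A$. The same applies to $\bar M$. The Jacobi identity shows that $\nabla$ preserves $\cZ(L)$. Subtracting the two identities
\[
Y\bar M\Psi=(\Psi\hat Y)'+\Psi\hat Y\bar A,\qquad \bar MY\Psi=(\Psi'+\Psi\bar A)\hat Y
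\]
completes the proof of \eqref{nabla}.
\end{proof}

We write $K_j=\nabla^jK$, as in the Introduction.

Now we construct row-finite points. The idea is to impose one string equation near $-\infty$ and a different one near $+\infty$. Let $\gamma$ be Euler's gamma function and let $\rho\ge d$. We call a complex operator $L$ of the form \eqref{red} \emph{glued with radius $\rho$} if, outside the \emph{window} $-\rho\le n<\rho$, its rows are those of $\La^N+v(n)\La^{-\bar N}$, where
\begin{equation}\label{tails}
v(n)=\frac{\gamma((\bar N-n)/N)}{\gamma(-n/N)}\quad(n<-\rho),\qquad
v(n)=\frac n{\bar N}-1\quad(n\ge\rho).
\end{equation}
Inside the window the coefficients are arbitrary, subject to $u_{-\bar N}(n)\ne0$. So glued operators are dense among all Lax operators for coefficientwise convergence.

\begin{lemma}\label{glue}
For each glued $L$ and each $f\in\CC[\la]$ there is a point of $\cP^f(\CC)$ with Lax operator $L$ and $\bar t=0$ such that
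\begin{equation}\label{rows}
\begin{aligned}
e_n(M-f(L))&=\tfrac nN\,e_{n-N}&\quad&(n<N-\rho),\\
e_n\bar M&=-e_{n+\bar N}&&(n\ge\rho-\bar N).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Define the formal series
\begin{align*}
w(n)&=\frac1{\gamma(-n/N)}\sum_{i\ge0}\frac{(N/d)^i}{i!}\,\gamma\Big(\frac{id-n}N\Big)z^{n-id}&&(n<N-\rho),\\
\bar w(n)&=\sum_{i\ge0}\frac{(\bar N/d)^i}{i!}\,\gamma\Big(\frac{n+id}{\bar N}\Big)z^{n+id}&&(n\ge\rho-\bar N).
\end{align*}
Applying $\gamma(s+1)=s\gamma(s)$ term by term, we get
\begin{align*}
z^Nw(n)&=w(n+N)+v(n)w(n-\bar N)&&(n<-\rho),\\
z^{-\bar N}\bar w(n)&=\bar w(n+N)+v(n)\bar w(n-\bar N)&&(n\ge\rho),
\end{align*}
and, in the ranges where the series were defined,
\begin{equation}\label{dw}
\frac{\pa w(n)}{\pa(z^N)}=\frac nN\,w(n-N),\qquad
\frac{\pa\bar w(n)}{\pa(z^{-\bar N})}=-\bar w(n+\bar N).
\end{equation}
Extend $w$ upwards by $Lw=z^Nw$, and extend $\bar w$ downwards by $L\bar w=z^{-\bar N}\bar w$. By induction, $w(n)\in z^n(1+z^{-1}\CC[[z^{-1}]])$, and $\bar w(n)\in z^n\CC[[z]]$ has a nonzero leading coefficient. Hence $w=Sz^n$ and $\bar w=\bar Sz^n$ define dressing operators satisfying \eqref{red}.

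At $t=\bar t=0$ we have $Mw=\pa w/\pa(z^N)$ and $\bar M\bar w=\pa\bar w/\pa(z^{-\bar N})$. Expansions in the $w(m)$, or in the $\bar w(m)$, are unique. So \eqref{dw} gives \eqref{rows} with $f=0$. Next, \eqref{ccr} says that
\[
e_{n+N}M+\sum_{j=-\bar N}^{N-1}u_j(n)e_{n+j}M=e_nML+e_n,
\]
and likewise for $\bar M$. By induction upwards all rows of $M$ are finite, and by induction downwards so are all rows of $\bar M$. Finally, keeping $S,\bar S$ and switching on the times $t_{iN}$ adds the arbitrary polynomial $\sum_iit_{iN}L^{i-1}$ to $M$.
\end{proof}

We call these points \emph{glued points}. The next lemma shows how much freedom the window gives.

\begin{lemma}\label{group}
Let $\la_0\in\CC$, $r\ge0$ and $\mathcal O=\CC[\la]/(\la-\la_0)^{r+2}$. Let
\[
G=\{g\in GL_d(\mathcal O):\det g\in\CC^\times\},
\]
and let $\Omega\subset G$ be the set of all matrices \eqref{transfer} with complex $u_j$ and $u_{-\bar N}\ne0$. Then $\Omega^m=G$ for all large $m$.
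\end{lemma}

\begin{proof}
The group $G$ is a connected algebraic group with Lie algebra $\mathfrak{gl}_d(\CC)+\mathfrak{sl}_d(\mathcal O)$. The Zariski closures $V_m$ of the sets $\Omega^m$ are irreducible. Choose $m$ with $\dim V_m$ maximal. Then
\[
\omega V_m=V_{m+1}=V_m\omega\qquad\text{for all }\omega\in\Omega.
\]
Hence the closed subgroup $H=\{g:gV_m=V_m\}$ contains $\Omega^{-1}\Omega$. Computing the left stabilizer of $V_{m+1}$ in both ways gives $\omega H\omega^{-1}=H$.

Put $\Pi=\sum_{i=0}^{d-2}E_{i,i+1}+E_{d-1,0}$ and
\[
C=\Pi(1+\la E_{0,\bar N})=(1+\la E_{d-1,\bar N-1})\Pi .
\]
Then $\Omega=CH_0$, where $H_0$ is the group of constant invertible matrices that differ from the identity only in row $0$. So the Lie algebra $\mathfrak h$ of $H$ contains all $E_{0j}$ and is stable under conjugation by $C$. Since $1\le\bar N\le d-1$, we have
\[
CE_{01}C^{-1}=E_{d-1,0},\qquad CE_{00}C^{-1}=E_{d-1,d-1}-\la E_{d-1,\bar N-1}.
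\]
The first identity and the bracket $[E_{0,d-1},E_{d-1,0}]=E_{00}-E_{d-1,d-1}$ give $E_{d-1,d-1}\in\mathfrak h$. The second then gives $\la E_{d-1,\bar N-1}\in\mathfrak h$. Thus $1+\la E_{d-1,\bar N-1}\in H$, and so $\Pi$ normalizes $H$.

Conjugating the $E_{0j}$ by powers of $\Pi$ yields $\mathfrak{gl}_d(\CC)\subset\mathfrak h$. As $\mathfrak{sl}_d$ is simple, $\mathfrak h$ contains $\la\,\mathfrak{sl}_d$, and hence every $\la^i\mathfrak{sl}_d$. Therefore $H=G$ and $V_m=G$. The constructible set $\Omega^m$ then contains a dense open set $U$. For each $g\in G$ the sets $U$ and $gU^{-1}$ meet, so $\Omega^{2m}=G$. All higher powers then equal $G$ too.
\end{proof}

These three lemmas lead to the key fact that the $K_j$ take arbitrary values.

\begin{theorem}\label{jets}
Fix $\la_0\in\CC$ and $r\ge0$, and let $\rho$ be sufficiently large. For any $a_0,\dots,a_r\in\Mat_d(\CC)$ there is a glued point of radius $\rho$ such that, in the frame at $\rho$,
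\[
\hat K_j(\la_0)=a_j\qquad(0\le j\le r).
\]
The same holds if finitely many rows of $L$ are prescribed before $\rho$ is chosen.
\end{theorem}

\begin{proof}
Let $\Psi^\pm$ be the frames at $\pm\rho$. Then $\Psi^-=\Psi^+T$, where $T=C_{\rho-1}\cdots C_{-\rho}$. Define $A^-$ and $\bar A$ by
\[
(M-f(L))\Psi^-=(\Psi^-)'+\Psi^-A^-,\qquad \bar M\Psi^+=(\Psi^+)'+\Psi^+\bar A.
\]
By \eqref{rows}, the rows of $A^-$ are $\frac nN\Psi^-(n-N)$ for $-\rho-\bar N\le n<N-\rho$. The rows of $\bar A$ are $-\Psi^+(n+\bar N)$ for $\rho-\bar N\le n<\rho+N$. These involve only the tails \eqref{tails}, so $A^-$ and $\bar A$ depend neither on the window nor on $f$. In the frame $\Psi^+$ the matrix of $M$ is
\begin{equation}\label{gauge}
A=f+T'T^{-1}+TA^-T^{-1}.
\end{equation}

By \eqref{nabla}, $\hat K_j$ equals $\hat K^{(j)}$ plus terms in lower derivatives of $\hat K$. So there is a polynomial matrix $A^*$ such that the congruence $A\equiv A^*$ modulo $(\la-\la_0)^{r+1}$ implies the assertion. Take $f=\frac1d\tr(A^*-A^-)$, and let $T_*$ be the power series solution of
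\[
T_*'=(A^*-f)T_*-T_*A^-,\qquad T_*(\la_0)=1.
\]
The choice of $f$ gives $\det T_*=1$. By Lemma \ref{group} we can choose the window so that $T\equiv T_*$ modulo $(\la-\la_0)^{r+2}$. Then \eqref{gauge} gives the required congruence. Prescribed rows only insert a fixed factor in the middle of $T$, which does not affect the argument.
\end{proof}

To see the flows on $L$ itself, and not only on the dressing operators, we need one more lemma.

\begin{lemma}\label{triangular}
If $L$ is glued, then $\cZ(L)$ contains no nonzero strictly upper or strictly lower triangular operator.
\end{lemma}

\begin{proof}
Let $Y=\sum_{j\ge1}y_j(n)\La^j\in\cZ(L)$. For large $n$ we have
\[
e_{n+N}Y=e_nYL-v(n)e_{n-\bar N}Y.
\]
By induction on $n$, there is $b$ such that $y_j(n)=0$ for all $j>b$ and all large $n$. The coefficient of $\La^{j+N}$ in $[L,Y]=0$ gives, for large $n$,
\begin{equation}\label{rec}
y_j(n+N)-y_j(n)=v(n+j+d)y_{j+d}(n)-v(n)y_{j+d}(n-\bar N).
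\end{equation}
Here $v$ is linear. By descending induction on $j$, each $y_j$ is eventually a polynomial in $n$ on each residue class modulo $N$.

Suppose that $a\ge1$ is the least index for which $y_a$ is not eventually zero. Equation \eqref{rec} with $j=a-d$ gives
\[
(n+a-\bar N)\,y_a(n)=(n-\bar N)\,y_a(n-\bar N)
\]
for large $n$. Hence $y_a(n)\to0$. A polynomial that tends to zero is zero, so we have a contradiction. Thus the rows of $Y$ vanish for large $n$, and $Y=0$ by Lemma \ref{fold}.

For strictly lower $Y$, conjugate by a diagonal matrix with entries $\gamma(-n/N)$ for $n<0$, and reflect $n\mapsto-n$. The left tail of $L$ becomes $\La^{\bar N}+(n/N-1)\La^{-N}$, and the same argument applies.
\end{proof}

\section{Additional flows from matrix covariants}

Let $\la$ be a scalar variable, and let $k_0,k_1,\dots$ be $d\times d$ matrices of independent variables.

\begin{definition}
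The algebra $\cC_d$ consists of the polynomial maps $X(\la,k_0,\dots,k_r)$, for any $r$, with values in $\Mat_d(\CC)$ and such that
\[
X(\la,gk_0g^{-1},\dots,gk_rg^{-1})=gX(\la,k_0,\dots,k_r)g^{-1},\qquad g\in GL_d(\CC).
\]
Its unital subalgebra generated by $\la,k_0,k_1,\dots$ is denoted by $\cA_d$.
\end{definition}

Thus $\cA_d$ is the algebra of generic matrices over $\CC[\la]$. By Procesi's theorem \cite{P}, which we do not need in the proofs, $\cC_d$ is generated by $\cA_d$ and the traces of its elements.

Write $Y_j[Z]$ for the derivative of $Y$ with respect to $k_j$ in the direction $Z$. For $X,Y\in\cC_d$ define
\begin{gather}
DY=\pa_\la Y+\sum_jY_j[k_{j+1}],\qquad
\delta_XY=\sum_jY_j\big[D^j([k_0,X]-DX)\big],\notag\\
\{X,Y\}=\delta_XY-\delta_YX+[X,Y].\label{bracket}
\end{gather}
These operations preserve $\cC_d$ and $\cA_d$. The derivation $\delta_X$ is an evolutionary vector field on an associative algebra in the sense of \cite{OlS}, with the spectral parameter as its space variable. It is the equation satisfied by $k_0=g'g^{-1}$ when a matrix function $g(\la)$ evolves by $\dot g=-Xg$.

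At a row-finite point, each $X\in\cC_d$ defines an operator $\bX\in\cZ(L)$ by
\[
\hat\bX=X(\la,\hat K_0,\hat K_1,\dots).
\]
Equivariance is a polynomial identity, so it also holds for $g\in GL_d(R[\la])$. Hence $\bX$ does not depend on the frame. The map $X\mapsto\bX$ is a homomorphism of associative algebras with $\la\mapsto L$ and $k_j\mapsto K_j$. Boldface will always denote this evaluation.

\begin{lemma}\label{chain}
\textup{(a)} The evaluation of $DY$ is $\nabla\bY$.

\textup{(b)} Let $\pa$ be a vector field on $\cP^f$ such that
\[
\pa L=[B,L],\qquad \pa\bar M=[B,\bar M],\qquad \pa K=[B,K]+\bZ,
\]
where $B$ is row-finite and $Z\in\cC_d$. Then $\pa\bY-[B,\bY]$ is the evaluation of $\sum_jY_j[D^jZ]$.
\end{lemma}

\begin{proof}
The chain rule gives $\hat\bY'=\pa_\la Y+\sum_jY_j[\hat K_j']$. Infinitesimal equivariance gives $[\hat\bY,\bar A]=\sum_jY_j[[\hat K_j,\bar A]]$. Adding these and using \eqref{nabla} proves (a).

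For (b), the displaced triple $(L,\bar M,K)$ over $R[\epsilon]$ is the conjugate of $(L,\bar M,K+\epsilon\bZ)$ by $1+\epsilon B$. Evaluation commutes with this conjugation, because $(1+\epsilon B)\Psi$ is a frame for the displaced $L$ up to a right factor in $GL_d(R[\epsilon][\la])$. For the triple $(L,\bar M,K+\epsilon\bZ)$, each $K_j$ is replaced by $K_j+\epsilon\nabla^j\bZ$. Now apply (a).
\end{proof}

For $X\in\cC_d$ we define the additional flow $\pa_X$ by
\begin{equation}\label{flow}
\pa_XS=-\bX_-S,\qquad \pa_X\bar S=\bX_+\bar S,\qquad \pa_Xt_i=\pa_X\bar t_i=0.
\end{equation}
The proof of the next proposition follows the Lie algebra splitting calculations of \cite{ASvM,AvM}.

\begin{proposition}\label{hom}
Each $\pa_X$ is a symmetry of the bigraded Toda hierarchy on $\cP^f$, and
\begin{equation}\label{comm}
[\pa_X,\pa_Y]=\pa_{\{X,Y\}},\qquad X,Y\in\cC_d.
\end{equation}
\end{proposition}

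\begin{proof}
The two dressings in \eqref{red} give $\pa_XL=-[\bX_-,L]$ and $\pa_XL=[\bX_+,L]$. These agree because $[\bX,L]=0$. Moreover $\pa_XM=-[\bX_-,M]$ and $\pa_X\bar M=[\bX_+,\bar M]$ are row-finite. So $\pa_X$ is a vector field on $\cP^f$. We also get
\[
\pa_XK=[\bX_+,K]+[M,\bX]=[\bX_+,K]+[K,\bX]-\nabla\bX .
\]
By Lemma \ref{chain},
\begin{equation}\label{dXY}
\pa_X\bY-[\bX_+,\bY]\ \text{ is the evaluation of }\ \delta_XY .
\end{equation}

Let $(\pa,B)$ be as in \eqref{lax}. Lemma \ref{chain} with $Z=0$ gives $\pa\bX=[B,\bX]$. Differentiating the definition of $B$ gives
\[
\pa_XB=[B,\bX_-]_+-[B,\bX_+]_- ,
\]
where the second term vanishes for $B=B_i$ and the first for $B=\bar B_i$. The terms $S\La^i$ and $\bar S\La^{-i}$ of \eqref{sato} cancel in the commutator, and we find
\begin{align*}
[\pa_X,\pa]S&=\big(\pa_XB-[B,\bX_-]+[B,\bX]_-\big)S=0,\\
[\pa_X,\pa]\bar S&=\big(\pa_XB+[B,\bX_+]-[B,\bX]_+\big)\bar S=0.
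\end{align*}
Thus $\pa_X$ is a symmetry.

Finally let $Z=\{X,Y\}$. We use \eqref{dXY} and the identity
\[
[\bX_+,\bY]+[\bX,\bY_+]=[\bX,\bY]+[\bX_+,\bY_+]-[\bX_-,\bY_-].
\]
They give $\pa_X\bY-\pa_Y\bX=\bZ+[\bX_+,\bY_+]-[\bX_-,\bY_-]$. Therefore
\begin{align*}
[\pa_X,\pa_Y]S&=-\big((\pa_X\bY-\pa_Y\bX)_-+[\bX_-,\bY_-]\big)S=-\bZ_-S,\\
[\pa_X,\pa_Y]\bar S&=\big((\pa_X\bY-\pa_Y\bX)_+-[\bX_+,\bY_+]\big)\bar S=\bZ_+\bar S,
\end{align*}
which is \eqref{comm}.
\end{proof}

\section{Generic matrix symmetry of Toda hierarchies}

We can now identify the symmetry algebra.

\begin{theorem}\label{main}
Consider the $(N,\bar N)$ bigraded Toda hierarchy on $\cP^f$, and let $d=N+\bar N$.

\textup{(i)} The map $X\mapsto\pa_X$ is injective. So $\cC_d$ with the bracket \eqref{bracket} is a Lie algebra which acts faithfully by symmetries. Moreover, $\pa_XL$ vanishes identically only if $X$ is a constant multiple of $1$.

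\textup{(ii)} Let $Q$ be any noncommutative polynomial in $L,M,\bar M$ with complex coefficients. The equations $\pa S=-Q_-S$, $\pa\bar S=Q_+\bar S$ preserve the reduction \eqref{red} at all row-finite points if and only if $Q=\bX$ on $\cP^f$ for some $X\in\cA_d$. This $X$ is unique. So the polynomial additional symmetries form exactly the Lie algebra $\cA_d$.

\textup{(iii)} The flows $\pa_{m,l}$ of the elements $\la^lk_0^m$, with $m,l\ge0$, span the Block subalgebra:
\[
[\pa_{m,l},\pa_{m',l'}]=(ml'-m'l)\,\pa_{m+m'-1,\,l+l'-1}.
\]
\end{theorem}

\begin{proof}
(i) If $\pa_X=0$, then $\bX_-=\bX_+=0$ at every glued point. By Theorem \ref{jets}, $X(\la_0,a_0,\dots,a_r)=0$ for all values of the arguments, so $X=0$. The Jacobi identity now follows from \eqref{comm}.

Suppose only that $\pa_XL=0$ at every glued point. Then $\bX_+$ and $\bX_-$ both lie in $\cZ(L)$, and $\bX_-=0$ by Lemma \ref{triangular}. Since $\bar t=0$, the operator $\bar M$ is strictly upper triangular. So is $\nabla\bX=[\bX_+,\bar M]$, which therefore vanishes by the same lemma. By Lemma \ref{chain} and Theorem \ref{jets}, $DX=0$.

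If $k_r$ were the last matrix on which $X$ depends, then $DX$ would depend on $k_{r+1}$. So $X$ depends only on $\la$, and $DX=0$ makes it constant. By equivariance it is scalar.

(ii) The reduction is preserved exactly when $-[Q_-,L]=[Q_+,L]$, that is, when $[L,Q]=0$. This holds if $Q=\bX$. Conversely, the relations $M=K_0+\bar M$ and $\bar M\bY=\bY\bar M-\nabla\bY$ allow us to write
\[
Q=\sum_{j=0}^s\bX^{(j)}\bar M^j,
\]
with elements $X^{(j)}\in\cA_d$ that do not depend on the point. By \eqref{ccr}, $(\operatorname{ad}L)^sQ=s!\,\bX^{(s)}$. If $[L,Q]=0$, descending induction gives $\bX^{(j)}=0$ for all $j\ge1$. Hence $Q=\bX^{(0)}$. Uniqueness follows from (i).

(iii) Let $X=\la^lk_0^m$ and $Y=\la^{l'}k_0^{m'}$. Then $[X,Y]=0$ and $\delta_Xk_0=-DX$, so
\[
\delta_XY=-lm'\la^{l+l'-1}k_0^{m+m'-1}
-\la^{l+l'}\sum_{\substack{a+b=m-1\\a'+b'=m'-1}}k_0^{a+a'}k_1k_0^{b+b'}.
\]
The last sum is symmetric in $m$ and $m'$, so it cancels in $\{X,Y\}$.
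\end{proof}

Part (iii) gives the relations of \cite{LHS,Li}, now with all operators defined. The algebra $\cC_d$ is strictly larger than $\cA_d$, since for example $\tr k_0\notin\cA_d$.

By the definition of $\cA_d$, a polynomial $\sum_lL^lp_l(K_0,K_1,\dots)$ generates the zero flow if and only if each $p_l$ is a polynomial identity of $\Mat_d(\CC)$. The Amitsur-Levitzki theorem \cite{AL} states that the standard polynomial of degree $2d$ is such an identity, and that there is no nonzero identity of lower degree. So the first relation among the flows detects $N+\bar N$.

\begin{corollary}
The flows generated by the words $L^lK_{j_1}\cdots K_{j_m}$ with $m<2d$ are linearly independent. At every row-finite point,
\[
\sum_{\sigma\in\mathfrak S_{2d}}\operatorname{sgn}(\sigma)\,K_{j_{\sigma(1)}}\cdots K_{j_{\sigma(2d)}}=0 .
\]
\end{corollary}

To compare sizes, give $\la$ the weight $1$ and the entries of $k_j$ the weight $j+1$. The Block algebra has $(q+1)(q+2)/2$ independent flows of weight at most $q$.

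\begin{corollary}\label{growth}
Let $\nu(q)$ be the dimension of the space of flows $\pa_X$, $X\in\cA_d$, of weight at most $q$. Then
\[
\log\nu(q)\sim\pi d\sqrt{2q/3}\qquad(q\to\infty).
\]
\end{corollary}

\begin{proof}
The number of partitions of $q$ into parts of $d^2$ colours is $\exp((1+o(1))\pi d\sqrt{2q/3})$, see \cite[Chapter 6]{A}. So the same expression counts the monomials of weight at most $q$ in commuting variables, $d^2$ of each weight. Adding or removing finitely many variables changes this count by at most a polynomial factor. Applied to the entries of $X$, this gives the upper bound.

For the lower bound we use Razmyslov's absorption of traces, see \cite{DF}. Consider the Capelli polynomial
\[
c(x;y)=\sum_{\sigma\in\mathfrak S_{d^2}}\operatorname{sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(d^2)}y_{d^2}.
\]
It is not an identity of $\Mat_d(\CC)$. Indeed, take the $x_i$ to be all the matrix units, and choose matrix units $y_i$ so that only $\sigma=1$ contributes. The polynomial is multilinear and alternating in $d^2$ arguments, and left multiplication by $b$ on $\Mat_d$ has trace $d\tr b$. Hence
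\[
\sum_ic(x_1,\dots,bx_i,\dots,x_{d^2};y)=d\,(\tr b)\,c(x;y).
\]
So the values of $c$ on $\cA_d$ span a nonzero subspace $J\subset\cA_d$ which is stable under multiplication by $\tr b$ for all $b\in\cA_d$.

The words $k_0^\alpha k_1^\beta$, $0\le\alpha,\beta<d$, form a basis of $\Mat_d(\CC)$ when $k_0$ is diagonal with distinct entries and $k_1=\Pi$. Therefore the traces $\tr(k_0^\alpha k_1^\beta k_j)$, $j\ge2$, are algebraically independent. For each $j$ there are $d^2$ of them, of weight at most $j+3d$. Multiplying one nonzero element of $J$ by the monomials in these traces gives independent elements of $\cA_d$. Together with Theorem \ref{main}(i), this proves the lower bound.
\end{proof}

The enlargement is also visible at a single solution. Every infinitesimal deformation of $(S,\bar S)$ that preserves \eqref{red} has the form $(-Y_-S,\,Y_+\bar S)$ for a unique $Y$ commuting with $L$. We call the deformation row-finite if $Y\in\cZ(L)$. By Lemma \ref{fold}, these deformations form a free $\CC[L]$-module of rank $d^2$.

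\begin{theorem}\label{pointwise}
\textup{(i)} At every point of $\cP^f(\CC)$, the Block flows span the $\CC[L]$-module generated by $1,K,\dots,K^{d-1}$, which has rank at most $d$.

\textup{(ii)} If $\hat K_0(0)$ and $\hat K_1(0)$ generate the algebra $\Mat_d(\CC)$, then every row-finite deformation of the point is the value of a flow $\pa_X$ with $X\in\cA_d$. For large $\rho$, this holds at the glued points of a nonempty Zariski open set of windows.
\end{theorem}

\begin{proof}
Part (i) is the Cayley-Hamilton theorem for $\hat K$.

For (ii), let $\mathcal B=\{\bX:X\in\cA_d\}$. The quotient $\cZ(L)/\mathcal B$ is a finitely generated $\CC[\la]$-module whose fibre at $\la=0$ vanishes. So its annihilator $I$ is nonzero. The derivation $\nabla$ preserves $\mathcal B$, and $\nabla L=1$. For $p\in I$ and $Y\in\cZ(L)$ we get
\[
p'(L)Y=\nabla(p(L)Y)-p(L)\nabla Y\in\mathcal B.
\]
Thus $I$ is closed under differentiation. It therefore contains $1$, and $\mathcal B=\cZ(L)$.

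By \eqref{gauge}, the matrices $\hat K_0(0)$ and $\hat K_1(0)$ are regular functions of the window, up to scalar terms coming from $f$. The condition that they generate $\Mat_d(\CC)$ is open and does not depend on these terms. It is satisfied for some window by Theorem \ref{jets}.
\end{proof}

\begin{remark}
For the original Toda hierarchy $d=2$. So at each row-finite complex point, every Block flow is a combination of the isospectral flows of $L^l$ and the Virasoro flows of $KL^l$, with coefficients depending on the point. At the points of Theorem \ref{pointwise}(ii) the new flows raise the rank from two to four.
\end{remark}

\subsection{An example for the Toda lattice}

Take $L=\La+U(n)+V(n)\La^{-1}$ with
\[
U(n)=\delta_{n,1},\qquad
V(n)=\begin{cases}-n,&n\le-1,\\ 1,&n=0,1,\\ n-1,&n\ge2.\end{cases}
\]
This operator is glued with radius $2$, and we take $f=0$. Lemma \ref{glue} and the recursion in its proof give
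\[
e_0M=0,\qquad e_1M=e_0+e_{-2},\qquad e_0\bar M=e_2,\qquad e_1\bar M=-e_2 .
\]
In the frame with $\Psi(0)=(1,0)$ and $\Psi(1)=(0,1)$ we have $\Psi(-2)=(\la^2-1,-\la)$ and $\Psi(2)=(-1,\la-1)$. Hence
\begin{gather*}
A=\begin{pmatrix}0&0\\ \la^2&-\la\end{pmatrix},\qquad
\bar A=\begin{pmatrix}-1&\la-1\\ 1&1-\la\end{pmatrix},\\
\hat K_0=\begin{pmatrix}1&1-\la\\ \la^2-1&-1\end{pmatrix},\qquad
\hat K_1=\begin{pmatrix}\la^2-\la^3&\la^2-\la-1\\ \la^3-2\la^2+\la&\la^3-\la^2\end{pmatrix}.
\end{gather*}
Squaring $\hat K_0$ gives
\[
(M-\bar M)^2=L+L^2-L^3 .
\]
So at this point the first nonlinear Block flow acts on $L$ as a combination of three ordinary Toda flows.

On the other hand, $\hat K_0(0)$ and $\hat K_1(0)$ are nonzero nilpotent matrices with different kernels, so they generate $\Mat_2(\CC)$. Hence the flow of $[M,\bar M]$ is not a combination of Block flows at this point. By Theorem \ref{pointwise}, the flows of $\cA_2$ give all row-finite deformations of this solution.

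\end{document}
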